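# Optimal and scallop-free five-axis machining of free-form surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how fast, and how smoothly, a free-form surface can be finished by a rotational tool on a five-axis CNC machine. For a surface in general position covered by hyperosculating tool positions, the minimal machining time for tolerance $\varepsilon$ has order $\varepsilon^{-1/4}$ when acceleration is bounded. For large acceleration bounds we find the sharp constant, an explicit integral over the surface. The lower bound holds for all gouge-free motions. Without an acceleration bound, rocking the tool reduces the order to $\varepsilon^{-1/6}$, and we determine the whole transition. We also show that, along a smooth field of hyperosculating positions, scallops can be eliminated exactly: $N$ passes leave a curvature continuous surface with error $O(N^{-4})$. This applies to every negatively curved patch, with one tool shape for all of them.

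## 1. Introduction

A five-axis CNC machine finishes a surface by moving a spinning cutter along it. The cutter acts as a solid of revolution, and each pass leaves a strip of the envelope of its positions. Few surfaces are a single such envelope. For conical tools, Skopenkov, Bo, Bartoň, and Pottmann [1] characterized them by a nonlinear PDE. All other surfaces require many passes, and neighboring strips normally meet in ridges called *scallops*. The conclusion of [1] sets the goal of covering a whole design surface by envelopes with scallops as small as possible, and ideally with none. We address two questions behind this goal. Can the scallops be removed exactly? What is the least time in which a given tolerance can be reached?

Both answers come from *hyperosculating* positions of the tool. In such a position the gap between the tool and the surface looks like $Qx^4+y^2$. The five degrees of freedom suffice to shift the tool in the $y$-direction and to add any small cubic polynomial in $x$. Machining therefore resembles approximation by piecewise cubics. Smooth joins correspond to cubic splines, and the widest strips correspond to the Chebyshev polynomial of degree four.

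Two things prevent a direct transfer of this analogy. The shape of an envelope depends on the velocity of the tool, so the spline conditions are differential equations. Moreover, a tool need not move in steady passes, and some unsteady motions turn out to be much faster.

### 1.1. Contributions and overview

Our first result is that scallop-free machining is possible (Theorem 5). Given a smooth field of regular hyperosculating positions on a patch, we construct $N$ gouge-free passes such that the boundary of the entire swept volume over the patch is of class $C^2$. Its distance from the patch is $O(N^{-4})$.

Our second result concerns the minimal time $T(\varepsilon,A)$ needed to reach tolerance $\varepsilon$ with bounded speed and with acceleration at most $A$ (Theorem 12). Suppose that each point has a regular hyperosculating position and the surface is in general position. Then, up to constant factors,

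$$
T(\varepsilon,A)\asymp
\begin{cases}
\varepsilon^{-1/4}, & 1\le A\le \varepsilon^{-1/4},\\
(A\varepsilon)^{-1/3}, & \varepsilon^{-1/4}\le A\le \varepsilon^{-1/2},\\
\varepsilon^{-1/6}, & \varepsilon^{-1/2}\le A\le\infty .
\end{cases}
$$

In the range $1\ll A\ll\varepsilon^{-1/4}$ we obtain the exact asymptotics

$$
T(\varepsilon,A)\sim\frac{\varepsilon^{-1/4}}{2\sqrt2}\int_\Phi\min\frac{Q^{1/4}}{v}\,d\,\mathrm{area}.
$$

Here $\Phi$ is the design surface, the minimum is over the regular positions at a point, and $v$ is the largest sideways speed of the contact point. In particular, for bounded acceleration the scallop-free passes have the optimal order among all motions.

Section 2 defines the model and the hyperosculating positions. Section 3 constructs scallop-free surfaces. Section 4 bounds the area that any motion can machine, and Section 5 constructs motions attaining the bounds. Section 6 combines the two. Section 7 shows that every surface without umbilics admits a suitable tool, and discusses cones. Section 8 lists open problems.

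### 1.2. Previous work

**Geometry.** Third order contact entered machining with the curvature catering of Wang et al. [2]. It was developed for flat-end tools in [3], for general rotational tools in [4], and for cones in [1]. Double contacts are the basis of multi-point machining [5] and are also used in [3]. These works study individual positions and passes, and the fourth order error of a hyperosculating strip is implicit in them. For cones, our coefficient $Q$ plays the role of the fourth order expression in the PDE of [1], although no result of [1] is needed below.

The form of our asymptotic formula follows the theory of best approximation of convex bodies by polytopes [6]. We borrow the continuity equations of cubic splines [7] and the transversality approach to contact [8].

**CNC machining.** Envelopes of cones and tori are fitted to free-form surfaces by numerical optimization in [9, 10]. Closest to our first result is the work of Rajain et al. [11], who optimize conical strips towards $G^1$ joins. Smoothly joining ruled strips are computed in [12].

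Closest to our second result is the work of Kim and Sarma [13, 14]. They formulate time-optimal finishing as a variational problem for a field of feed directions, and introduce the idea of maximizing the area swept per unit time. Related path planners appear in [15, 16]. These approaches assume a family of adjacent passes from the outset. We are not aware of an earlier existence theorem for exactly smooth multi-pass machining, or of a sharp lower bound over all tool motions.

## 2. Tool positions and their contact with the surface

We first fix a kinematic model of finishing. Then we single out the hyperosculating positions and bring them to a normal form. Throughout, *smooth* means $C^\infty$.

### The model

The finished part is a compact solid $W\subset\mathbb R^3$ with smooth boundary $S$ and outward unit normal $\mathbf n$. The *design surface* $\Phi\subset S$ is a compact region with piecewise smooth, possibly empty, boundary. The *tool* $B$ is a compact solid of revolution with smooth boundary. It need not be convex and may include the shank and the holder.

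A *position* is a point $g\in M=\mathbb R^3\times S^2\subset\mathbb R^6$, specifying a reference point on the axis and the axis direction. The tool in this position is $B_g$. The position is *free* if $B_g$ misses the interior of $W$. It *machines* a point $p\in\Phi$ if $B_g$ meets the segment from $p$ to $p+\varepsilon\mathbf n(p)$.

Speed limits are described by a norm $\|\cdot\|$ on the tangent spaces of $M$, depending continuously on the position. Let $A\in[1,\infty]$. A *motion* is a curve $g(t)$ of free positions with Lipschitz velocity, starting and ending at rest, such that
$$\|\dot g\|\le1,\qquad |\ddot g|\le A\quad\text{almost everywhere}.$$
A *program* is a finite set of motions. Its *time* is the sum of their durations, plus one unit per motion for retracting and repositioning the tool. Let $T(\varepsilon,A)$ be the infimum of the times of programs that machine every point of $\Phi$.

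The letter $C$ denotes constants independent of $\varepsilon$, $A$, the strip width $w$, and the program.

### Hyperosculating positions

A *contact* is a pair $(p_0,g_0)$ with $g_0$ free and $p_0\in S\cap B_{g_0}$. Contacts form a compact set. Near a contact, the tool is given by
$$B_g=\{p+\lambda\mathbf n(p):\lambda\ge h(p,g)\},$$
where the *gap* $h$ is smooth. Locally, being free means $h\ge0$, and machining $p$ means $h(p,g)\le\varepsilon$.

The function $f=h(\cdot,g_0)$ has the minimum $0$ at $p_0$. The contact is *degenerate* if the Hessian of $f$ at $p_0$ is degenerate.

Suppose that the Hessian has rank one. A unit vector $\mathbf e$ in its kernel is the *characteristic direction*. Choose coordinates $(x,y)$ on $S$ with $\partial_y$ not parallel to $\mathbf e$. Then $h_{yy}>0$, so $h$ has a local minimum in $y$ at a point $y=Y(x,g)$. Put
$$\varphi(x,g)=h(x,Y(x,g),g).$$
Since $\varphi(\cdot,g_0)\ge0$ and its second derivative vanishes at the contact, so does the third. Thus the contact satisfies the five *hyperosculation equations*
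$$\varphi=\varphi_x=\varphi_{xx}=\varphi_{xxx}=0,\qquad Y=y. \tag{1}$$

**Definition 1.** A free position $g_0$ is *regular at $p_0$* if $B_{g_0}\cap W=\{p_0\}$, the Hessian has rank one, $\varphi_{xxxx}>0$, and the Jacobian of (1) with respect to $g$ is nonzero.

This does not depend on the coordinates. Indeed, given that the rank is one, $\varphi_{xxxx}>0$ means that
$$Q=\liminf_{p\to p_0}\frac{f(p)}{|p-p_0|^4}$$
is positive. If the coordinates are orthonormal at $p_0$ and $\partial_x=\mathbf e$, then $Q=\varphi_{xxxx}/24$.

For the Jacobian, let $I$ be the ideal of germs $df(V)$, where $V$ is a vector field vanishing at $p_0$. Put $p_0$ at the origin and write $f=\varphi+z^2$, where $z$ is a positive multiple of $y-Y$. Then $I=(x^4,xz,z^2)$. A vector $\xi\in T_{g_0}M$ lies in the kernel of the Jacobian matrix exactly when $\partial_\xi h$ is $O(x^4)$ on the curve $z=0$ and has zero $y$-derivative at $p_0$. So the Jacobian condition says that
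$$\partial_\xi h\notin I\quad\text{for all }\xi\ne0. \tag{2}$$
Since $f\in I$, regularity is also unchanged when $h$ is multiplied by a smooth positive function of $(p,g)$.

By the implicit function theorem, the solutions of (1) near a regular contact form a smooth field $g=G(p)$. These positions are again regular. Hence regular contacts form an open subset of the compact set of degenerate contacts.

### Normal form

Fix a regular contact, and take coordinates centered at $p_0$, orthonormal there, with $\partial_x=\mathbf e$. Then $Y_x(0,g_0)=0$.

**Lemma 2.** *Near this contact,*
$$h=u^4+au^2+bu+c+z^2, \tag{3}$$
*where $a,b,c$ are smooth functions of $g$ vanishing at $g_0$, the smooth function $u(x,g)$ satisfies $u(0,g_0)=0$ and $u_x(0,g_0)=Q^{1/4}$, and $z$ is a smooth positive multiple of $y-Y(x,g)$. Let $(\bar x(g),\bar y(g))$ be the point where $u=z=0$. Then $(\bar x,\bar y,a,b,c)$ are local coordinates on $M$, in which $G(x,y)=(x,y,0,0,0)$.*

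*Proof.* Taylor's formula gives $h=\varphi+z^2$. A smooth family of functions of one variable, whose central member has a zero of order four with positive fourth derivative, becomes $u^4+au^2+bu+c$ after a smooth family of changes of variable [17, Theorem 7.5.13]. This gives (3).

Suppose that $\xi$ annihilates all five coordinate functions. Then $\partial_\xi u$ and $\partial_\xi z$ vanish at $p_0$. Hence $\partial_\xi h=4u^3\partial_\xi u+2z\,\partial_\xi z\in I$, and $\xi=0$ by (2). Finally, a position with $a=b=c=0$ satisfies (1) at $(\bar x,\bar y)$. ∎

For small $a,b$ the global minimum points of the quartic are near $u=0$. Thus a position near $g_0$ is free exactly when $u^4+au^2+bu+c\ge0$ for all real $u$.

Define the *sideways speed* of a regular contact by
$$v=\max\{|\mathbf e\times\xi|:\ \xi\in T_{p_0}S,\ \|dG(\xi)\|\le1\}.$$
By Lemma 2, $0<v<\infty$. Both $Q$ and $v$ are continuous along $G$. Put
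$$\rho(p)=\inf\{Q^{1/4}/v:\ \text{the position is regular at }p\}.$$
This function is upper semicontinuous.

### Technical conventions

Call a point *good* if all degenerate contacts at it are regular. Good points form an open set. A good point has finitely many regular positions, because they are isolated and form a compact set. In particular, $\rho>0$ there. We use two conditions.

**Condition (∗)** Every point of $\Phi$ has a regular position.

**Condition (∗∗)** Almost every point of $\Phi$ is good.

Condition (∗) says that the tool suits the surface. It makes $\rho$ bounded, and by the implicit function theorem it survives small smooth perturbations of $S$. Condition (∗∗) holds in general position, in the following sense.

**Proposition 3.** *Fix the tool and $W$. For a small polynomial $P$ on $\mathbb R^3$ of degree at most five, replace $S$ by $\{p+P(p)\mathbf n(p):p\in S\}$. For almost all such $P$, almost every point of the new surface is good.*

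*Proof.* Let $F(p,g,P)$ be the signed distance from $p+P(p)\mathbf n(p)$ to $\partial B_g$. Near every contact it is a positive multiple of the new gap. Its derivative with respect to $P$ is multiplication by a nowhere vanishing function. The polynomials realize any 4-jet at a point $p\in S$. They also realize any 3-jet at $p$ together with any 1-jet at a point $p'\ne p$. Hence these jets of $F$ depend submersively on $P$.

Fix $p$. A degenerate contact at $p$ which is not regular is of one of the following kinds.

1. The Hessian vanishes. This gives six equations on $g$.
2. Equations (1) hold and $\varphi_{xxxx}=0$. This again gives six equations on $g$.
3. Equations (1) hold and there is a second contact point $p'$. This gives eight equations on the seven variables $(g,p')$.
4. Equations (1) hold with vanishing Jacobian.

By the parametric transversality theorem, none of these occurs for almost all $P$. Fubini's theorem in $(p,P)$ completes the proof. ∎

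## 3. Surfaces machined without scallops

The surface left by several passes is the minimum of their envelopes. If two smooth functions are tangent along a curve and the smaller one changes across it, then their second derivatives agree there too. So matching tangent planes is not enough: unless the curvatures also match, one pass cuts into the strip of the other.

We proceed as for cubic splines. First we prescribe the height and an unknown slope along the seams, and find the tool positions that interpolate them. Continuity of curvature then gives an equation for the slopes, which we solve. Finally we check that no pass damages another strip.

In this section we assume that a neighborhood of $\Phi$ carries a smooth field $G$ of regular positions and a smooth function $x$ with $dx(\mathbf e)\ne0$. The *seams* are the level curves $\Gamma_i=\{x=iw\}$, where $w>0$ is small. We use finitely many charts $(x,y)$ in which $y$ is oriented arc length on the level curves. A prime denotes $\partial_y$. Put
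$$\widehat Q(p)=\varphi_{xxxx}(x(p),G(p))/24=Q/dx(\mathbf e)^4>0 .$$
All estimates are uniform on a compact neighborhood of $\Phi$.

### Interpolating positions

Let $p=(x_0,y_0)$ and $x_1=x_0\pm w$. For numbers $q_0,q_1$ in a bounded range, consider the system
$$\varphi(x_0,g)=\varphi(x_1,g)=w^5,\quad \varphi_x(x_0,g)=w^4q_0,\quad \varphi_x(x_1,g)=w^4q_1,\quad Y(x_0,g)=y_0. \tag{4}$$
In divided differences, the first four equations read
$$\varphi[x_0]=w^5,\quad \varphi[x_0,x_0]=w^4q_0,\quad \varphi[x_0,x_0,x_1]=\mp w^3q_0,\quad \varphi[x_0,x_0,x_1,x_1]=w^2(q_0+q_1).$$
This form of the system is smooth up to $w=0$, where it is equivalent to (1). By regularity it has a unique solution near $G(p)$, smooth in $(p,w,q_0,q_1)$. The solution equals $G(p)$ at $w=0$, and its first $w$-derivative there does not depend on $q_0,q_1$.

Now let $q$ be a function on the seams with
$$|q^{(j)}|\le M_j\qquad(j=0,\dots,7). \tag{5}$$
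The constants $M_j$ will be chosen independently of $w$. The $O$-terms in this section, and the required smallness of $w$, may depend on them.

For a seam point $p$, define a position $g^\pm(p)$ and a point $p^\pm$ on the adjacent seam by (4) together with
$$q_0=q(p),\qquad q_1=q(p^\pm),\qquad p^\pm=(x_1,Y(x_1,g^\pm(p))).$$
The last equation has the form $y^\pm=y_0+w\Psi^\pm(p,w,q(p),q(p^\pm))$ with $\Psi^\pm$ smooth. So it has a unique solution, and $y^\pm-y_0=O(w)$ in $C^7$. Uniqueness also gives $(p^-)^+=p$ and $g^+(p^-)=g^-(p)$.

The $i$-th *pass* consists of the positions $g^+(p)$ with $p\in\Gamma_i$. We call $p$ the *base point* of the position. Near $\Gamma_i$ the envelope of the pass is
$$E_i(x,y)=\min_t h(x,y,g^+(iw,t)),$$
where $t$ is near $y$. The minimum is nondegenerate. Indeed, for the limit family $G(iw,t)$ the second $t$-derivative at $x=iw$, $t=y$ equals $h_{yy}>0$.

On $\Gamma_i$ and $\Gamma_{i+1}$ every position of the pass has gap at least $w^5$, with equality at $p$ and $p^+$ respectively. Hence
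$$E_i=w^5,\qquad \partial_xE_i=w^4q\qquad\text{on }\Gamma_i\cup\Gamma_{i+1}. \tag{6}$$
Thus neighboring envelopes are tangent along their seam.

### Derivation of the seam equation

Let $p\in\Gamma_i$. Let $E$ be $E_i$ or $E_{i-1}$, and evaluate $h$ at $g^+(p)$ or $g^-(p)$ respectively. The difference of the Hessians of $h$ and $E$ is $\nabla h_t\otimes\nabla h_t/h_{tt}$, so its determinant vanishes. By (6), $E_{yy}=0$ and $E_{xy}=w^4q'$. Therefore
$$E_{xx}=h_{xx}-\frac{(h_{xy}-w^4q')^2}{h_{yy}}=\varphi_{xx}-2w^4Y_xq'-\frac{w^8q'^2}{h_{yy}} .$$
Cubic Hermite interpolation of the data (4) gives
$$\varphi_{xx}(x_0)=\mp w^3\bigl(4q(p)+2q(p^\pm)\bigr)+2w^2\varphi[x_0,x_0,x_0,x_1,x_1].$$
The last divided difference equals $\widehat Q(p)+w\,r^\pm(p)$ plus $w^2$ times a smooth function of $(p,w,q_0,q_1)$. Here the smooth functions $r^\pm$ do not depend on $q$.

Subtract the expressions for the two signs and divide by $8w^3$. We find that $E_{i-1}$ and $E_i$ have the same second derivatives at $p$ if and only if
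$$q(p)=r(p)-\tfrac14\bigl(q(p^+)+q(p^-)\bigr)+wR\bigl(p,w,q(p),q'(p),q(p^+),q(p^-)\bigr). \tag{7}$$
Here $r=(r^+-r^-)/4$ and $R$ is smooth. The difference of the two sides is a fixed multiple of the jump of $E_{xx}$, so it does not depend on the chart.

### Solution of the seam equation

Without the last term, (7) is a diagonally dominant spline system. That term is small but involves $q'$, so direct iteration loses a derivative at each step. We use vanishing viscosity and the maximum principle instead.

**Lemma 4.** *There are constants $M_j$ such that, for all small $w$, equation (7) holds in a fixed neighborhood of $\Phi$ for some $q\in C^6$ satisfying (5) for $j\le6$.*

*Proof.* Take a smooth cutoff $0\le\zeta\le1$, equal to $1$ near $\Phi$ and compactly supported in the domain of $G$ and $x$. Choose finitely many disjoint compact arcs and loops of the seams whose interiors contain all seam points in a fixed neighborhood of $\operatorname{supp}\zeta$. Close each arc by an abstract segment on which $\zeta=0$. We obtain a closed one-dimensional manifold $\Gamma$.

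Let $\mathcal N[q]$ be $\zeta$ times the right side of (7). If $q\in C^8(\Gamma)$ satisfies (5), then for $j\le7$ the chain rule gives
$$|\mathcal N[q]^{(j)}|\le\tfrac12M_j+C_j(1+M_0+\dots+M_{j-1})+O(w)+O(w)\,|q^{(j+1)}|. \tag{8}$$
The constants $C_j\ge1$ depend only on $\zeta$ and $r$, and the $O$-terms do not depend on $q^{(8)}$. Choose successively $M_j=4C_j(1+M_0+\dots+M_{j-1})$.

Let $\mathcal B\subset C^7(\Gamma)$ be the closed convex set defined by (5). For $\nu>0$ the map $(1-\nu\partial_y^2)^{-1}\mathcal N$ is continuous and bounded from $\mathcal B$ to $C^8$. Hence it is compact into $C^7$. Suppose that $q\in\mathcal B$ and
$$q-\nu q''=\theta\,\mathcal N[q],\qquad 0\le\theta\le1.$$
Then $q\in C^8$, so $\mathcal N[q]\in C^7$ and $q\in C^9$. At a maximum point of $|q^{(j)}|$ we have $q^{(j+1)}=0$ and $q^{(j)}q^{(j+2)}\le0$. By (8), at this point
$$|q^{(j)}|\le|q^{(j)}-\nu q^{(j+2)}|\le\tfrac34M_j+O(w)<M_j .$$
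So no solution lies on the boundary of $\mathcal B$. By the Leray–Schauder principle there is a solution in $\mathcal B$ with $\theta=1$.

The required smallness of $w$ does not depend on $\nu$. As $\nu\to0$, a subsequence of the solutions converges in $C^6$ by the Arzelà–Ascoli theorem. The limit satisfies $q=\mathcal N[q]$. ∎

### Reconstruction of the machined surface

Fix this solution $q$. Define $E=E_i$ on the strip $iw\le x\le(i+1)w$. By (6) and (7), $E$ is of class $C^2$ near $\Phi$. It remains to prove that the passes are free and leave exactly this surface.

Put $s=x-iw$. The limit family $G(iw,t)$ has $\varphi=\widehat Q(iw,t)s^4+O(s^5)$ and $Y=t+O(s)$. So its envelope is $\widehat Q(iw,y)s^4+O(s^5)$. The $i$-th pass is $O(w)$-close to this family in $C^6$, and hence the envelopes are $O(w)$-close in $C^5$. In particular, $\partial_x^4E_i=24\widehat Q(iw,y)+O(w)$ for $|s|\le3w$. Together with (6), Hermite interpolation yields
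$$\partial_x^j\bigl(E_i-\widehat Q(iw,y)\,s^2(s-w)^2\bigr)=O(w^{5-j})\qquad(0\le j\le4,\ |s|\le3w). \tag{9}$$

*Adjacent passes.* The difference $E_{i-1}-E_i$ and its first two $x$-derivatives vanish at $s=0$. By (9), its third derivative is $24\widehat Qw+O(w^2)>0$ for $|s|\le w$. So the difference has the sign of $s$. On each strip, its own envelope therefore lies below the two adjacent ones.

*Gouging.* Fix a small radius $\delta>0$ independent of $w$. Each position $G(p)$ touches $W$ only at $p$. Hence the position $g=g^+(p)$ keeps a fixed positive distance from the part of $W$ outside the $\delta$-ball around $p$.

Let $p\in\Gamma_i$, let $p'=(x,y)$ lie in this ball, and put $m=|s(s-w)|$. If $\delta$ is small, then $\varphi_{xxxx}(\cdot,g)/24\ge\frac34\widehat Q(p')$ throughout the ball. By Hermite interpolation,
$$\varphi(x,g)\ge w^5+H(s)+\tfrac34\widehat Q(p')m^2,\qquad H(s)=w^2s(s-w)\bigl(q_0(s-w)+q_1s\bigr).$$
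Since $(|s|+w)^2\le C(m+w^2)$, Young's inequality gives
$$|H|\le C(w^2m^{3/2}+w^3m)\le\tfrac14\widehat Q(p')m^2+Cw^6.$$
Thus
$$h(p',g)\ge\tfrac12\bigl(w^5+\widehat Q(p')m^2\bigr)>0, \tag{10}$$
and the position is free.

*Distant passes.* If $p'$ lies in strip $j$ with $|j-i|\ge2$, then $m\ge2w^2$. So (10) gives $h(p',g)\ge2\widehat Q(p')w^4$. On the other hand, $E(p')\le\widehat Q(p')w^4/16+O(w^5)$ by (9). Hence the minimum of the gap over all positions of all passes equals $E$.

Only base points near $\Phi$ are needed. On each seam they are covered by boundedly many arcs of bounded length. The passes are uniformly bounded in $C^2$, so each arc can be traversed in bounded time with $A=1$. This proves our first main result.

**Theorem 5 (scallop-free machining).** *Suppose that a neighborhood of $\Phi$ carries a smooth field of regular positions and a smooth function $x$ with $dx(\mathbf e)\ne0$. Then there is $\lambda_0>0$ such that for every small $w>0$ there exist a program with $A=1$, consisting of $O(1/w)$ motions of total time $O(1/w)$, and a function $E>0$ with the following properties.*

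1. *For $p\in\Phi$ and $|\lambda|\le\lambda_0$, the point $p+\lambda\mathbf n(p)$ is swept by the tool if and only if $\lambda\ge E(p)$.*
2. *The function $E$ is of class $C^2$. Thus the machined surface has no scallops and has continuous curvature.*
3. *On the strip $iw\le x\le(i+1)w$,*
$$E=\widehat Q\cdot(x-iw)^2(x-(i+1)w)^2+O(w^5).$$

*In particular, tolerance $\varepsilon$ is reached without scallops in time $O(\varepsilon^{-1/4})$.*

**Remark 6.** If $\Phi$ is a disk, a suitable function $x$ always exists. Orient the field $\mathbf e$ on a slightly larger open disk. It has no zeros, so by the Poincaré–Bendixson theorem no trajectory is closed and each leaves $\Phi$. For $p\in\Phi$, take a thin flow box along its trajectory, starting just before $p$ and ending outside $\Phi$. There is a function supported in the box which increases along $\mathbf e$ at $p$ and decreases along $\mathbf e$ only outside $\Phi$. By compactness, a finite sum of such functions has $dx(\mathbf e)>0$ on $\Phi$.

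## 4. The area machined by an arbitrary motion

We now turn to lower bounds. In the normal form (3), one position machines a set of width $O(\sqrt\varepsilon)$ lying over a sublevel set of a quartic. A motion can enlarge this set by travelling sideways or by changing the quartic. We split time into intervals on which the sublevel set hardly changes. Then we use the acceleration bound to count the intervals.

### Sublevel sets of quartics

For $P(u)=u^4+au^2+bu$ and $w>0$, put
$$Z_w(a,b)=\{u\in\mathbb R:\ P(u)\le\min P+w^4\}.$$
Pólya's inequality [18] states that a monic real polynomial of positive degree has absolute value at most $2$ on a set of measure at most $4$. Apply it to $4(P-\min P-\frac12)$ in the variable $\sqrt2\,u$, and rescale. We get
$$|Z_w(a,b)|\le2\sqrt2\,w. \tag{11}$$
Changes of the quartic will be measured by the functions
$$\alpha(a)=\int_0^a\frac{dt}{(w^2+|t|)^{1/2}},\qquad \beta(b)=\int_0^b\frac{dt}{(w^3+|t|)^{2/3}} .$$

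**Lemma 7.** *For each $\eta>0$ there are $r,R>0$ with the following property for all $w>0$. Let $\alpha$ and $\beta$ oscillate by at most $rw$ on a set $\Omega$ of pairs $(a,b)$. Let $Z$ be the closed $rw$-neighborhood of the union of the sets $Z_w(a,b)$ over $\Omega$. Then $|Z|\le(2\sqrt2+\eta)w$. If $\Omega$ contains a pair with $|a|^{1/2}+|b|^{1/3}>Rw$, then $|Z|\le\eta w$.*

*Proof.* By scaling, assume $w=1$. Consider $r_n\to0$, corresponding sets $\Omega_n$ and $Z_n$, and points $(a_n,b_n)\in\Omega_n$. By passing to subsequences, it suffices to show that $\limsup|Z_n|\le2\sqrt2$ if these points converge, and that $|Z_n|\to0$ if they tend to infinity.

If the points converge to $(a,b)$, then $Z_n$ eventually lies in any given neighborhood of the compact set $Z_1(a,b)$. So (11) applies.

Suppose that $\lambda_n=|a_n|^{1/2}+|b_n|^{1/3}\to\infty$. On $\Omega_n$ we have $|a-a_n|\le Cr_n\lambda_n$ and $|b-b_n|\le Cr_n\lambda_n^2$. Hence the coefficients of the quartics $\lambda_n^{-4}P(\lambda_nu)$ vary by $O(r_n/\lambda_n)$ over $\Omega_n$. Along a subsequence, these quartics converge to $u^4+a_*u^2+b_*u$ with $(a_*,b_*)\ne0$.

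The limit has at most two global minimum points. They are nondegenerate, since otherwise the limit would be a fourth power plus a constant, forcing $a_*=b_*=0$. Near each of them the rescaled quartics are uniformly convex, and their minimum points depend smoothly on the coefficients. If $u\in Z_1(a,b)$, then $u/\lambda_n$ is within $O(\lambda_n^{-2})$ of one of these minimum points. Thus $Z_n$ lies in two intervals of length $O(r_n+\lambda_n^{-1})$. ∎

### Motions near a regular position

For $0<w\le1$, put
$$\Lambda(w)=\min\{(A/w)^{1/2},\ w^{-2}\}\ge1 .$$

**Lemma 8.** *Let $g_0$ be regular at $p_0$, and let $\eta>0$. There are a neighborhood $V$ of $g_0$ and a constant $C$ such that the following holds for small $\varepsilon$. If a motion stays in $V$ during a time interval of length $\tau\le1$, then the set $D$ machined in this interval satisfies*
$$\operatorname{area}D\le C\bigl(w+\sqrt\varepsilon\,\Lambda(w)\bigr)\qquad\text{for all }w\in[\varepsilon^{1/4},1], \tag{12}$$
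$$\operatorname{area}D\le\bigl(2\sqrt2\,vQ^{-1/4}+\eta\bigr)\varepsilon^{1/4}\tau+C\sqrt\varepsilon\,\Lambda(\varepsilon^{1/4}). \tag{13}$$

*Proof.* Use Lemma 2, and take $r,R$ from Lemma 7 for a small number $\eta'$. If $V$ and $\varepsilon$ are small, then $D$ is close to $p_0$. So we may assume that the area element and $Q^{1/4}/u_x$ are at most $1+\eta'$.

*Counting time intervals.* Along the motion, $a$ and $b$ have first derivatives bounded by $C$ and second derivatives bounded by $CA$. Hence $|\dot\alpha|+|\dot\beta|\le Cw^{-2}$.

For a second estimate, let $F(b)=\int_0^b(w^3+|t|)^{-4/3}dt$. Then $|F|\le3/w$, and integration by parts gives
$$\int\dot\beta^2\,dt=\int\dot b\,\frac{d}{dt}F(b)\,dt=\bigl[\dot b\,F(b)\bigr]-\int\ddot b\,F(b)\,dt\le CA/w .$$
Similarly, $\dot\alpha^2\le C\dot a^2(w^2+|a|)^{-3/2}$, and $(w^2+|a|)^{-3/2}$ has a primitive bounded by $2/w$. So $\int\dot\alpha^2dt\le CA/w$. By the Cauchy–Schwarz inequality and the first estimate, the total variations of $\alpha$ and $\beta$ are at most $C\Lambda(w)$.

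Consequently, the time interval splits into at most $C\Lambda(w)/w$ pieces on each of which $\alpha$, $\beta$, and every function $u(x,g(t))$ oscillate by at most $rw$.

*One piece.* Let the piece have duration $\tau_j$. If $(x,y)$ is machined at time $t$, then freeness and (3) give
$$u(x,g(t))\in Z_w(a(t),b(t)),\qquad |y-Y(x,g(t))|\le C\sqrt\varepsilon .$$
By Lemma 7, the values of $x$ that occur during the piece lie in a set of measure at most $(1+\eta')Q^{-1/4}(2\sqrt2+\eta')w$. For each $x$, the values of $y$ lie in an interval of length $C_0\tau_j+C\sqrt\varepsilon$. Here the Lipschitz constant $C_0$ of $Y$ is independent of $\eta'$. Summing over the pieces gives (12).

*The sharp constant.* Now let $w=\varepsilon^{1/4}$. Differentiating $Y(\bar x(g),g)=\bar y(g)$ shows that $d_gY=d\bar y$ at $(0,g_0)$. On the plane $da=db=dc=0$, which is the image of $dG$, this functional has norm $v$. By the Hahn–Banach theorem there is a linear form $\ell(a,b,c)$ such that $d_gY+d\ell$ has norm $v$ on the whole tangent space. After shrinking $V$, the function $Y(x,g(t))+\ell(a,b,c)$ is $(v+\eta')$-Lipschitz in $t$ for all relevant $x$.

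Suppose that $|a|^{1/2}+|b|^{1/3}\le Rw$ throughout the piece. Whenever something is machined, $0\le c+\min P\le\varepsilon$, so $|a|+|b|+|c|\le C\sqrt\varepsilon$. Hence the interval of values of $y$ has length at most $(v+\eta')\tau_j+C\sqrt\varepsilon$.

On any other piece, Lemma 7 bounds the measure of the values of $x$ by $(1+\eta')Q^{-1/4}\eta'w$, and we use the cruder length $C_0\tau_j+C\sqrt\varepsilon$. Summing over all pieces and choosing $\eta'$ small gives (13). ∎

### Arbitrary programs

**Proposition 9.** *Assume* (∗). *Let $K\subset\Phi$ be a compact set of good points, and let $\eta>0$. For small $\varepsilon$, any program of time $T$ that machines $K$ satisfies*
$$\operatorname{area}K\le CT\bigl(w+\sqrt\varepsilon\,\Lambda(w)\bigr)\qquad\text{for all }w\in[\varepsilon^{1/4},1], \tag{14}$$
$$\int_K\rho\le T\varepsilon^{1/4}\Bigl(2\sqrt2+\eta+C(A\varepsilon^{1/4})^{1/2}\Bigr). \tag{15}$$

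*Proof.* The free positions within distance $1$ of $W$ form a compact set. Let $g_0$ be one of them.

If $g_0$ has a degenerate contact at a point of $K$, then this contact is regular and is the only one. Choose $V$ by Lemma 8. Make it so small that $\rho$ exceeds $Q^{1/4}/v$ by an arbitrarily small amount, at most, on the machined set.

Otherwise $g_0$ has finitely many contacts in $K$, possibly none, and all are nondegenerate. For free $g$ in a small neighborhood $V$, every machined point of $K$ lies within $C\sqrt\varepsilon$ of one of the corresponding minimum points of $h(\cdot,g)$. These points depend smoothly on $g$. So in time $\tau\le1$ a motion in $V$ machines an area of at most $C\sqrt\varepsilon$ in $K$.

Take a finite subcover by such neighborhoods. By the Lebesgue number lemma and the speed bound, the program splits into at most $CT$ time intervals of length at most $1$, each of which either stays in one $V$ or machines nothing. Sum the estimates over these intervals. This gives (14). Since $\sqrt\varepsilon\,\Lambda(\varepsilon^{1/4})\le\varepsilon^{1/4}(A\varepsilon^{1/4})^{1/2}$, it also gives (15). ∎

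## 5. Fast motions

We construct two kinds of motions in the coordinates $(\bar x,\bar y,a,b,c)$. The first keeps the quartic fixed. The second makes its minimum point oscillate.

### Steady strokes

**Proposition 10.** *Assume* (∗). *Then $T(\varepsilon,A)\le C\varepsilon^{-1/4}$ for small $\varepsilon$ and all $A\ge1$. Moreover,*
$$\limsup_{\varepsilon\to0,\ A\to\infty}\varepsilon^{1/4}T(\varepsilon,A)\le\frac1{2\sqrt2}\int_\Phi\rho .$$

*Proof.* Fix a regular contact and a small $\eta>0$. Use the positions with $a=-2\sqrt\varepsilon$, $b=0$, $c=\varepsilon$. Their gap is
$$h=(u^2-\sqrt\varepsilon)^2+z^2 .$$
They are free, and they machine all points with $z=0$ and $|u|\le\sqrt2\,\varepsilon^{1/4}$.

Choose a vector $\xi$ with $\|dG(\xi)\|\le1-\eta$ and $y$-component $(1-\eta)v$. A *stroke* moves $(\bar x,\bar y)$ with constant velocity $\xi$. Near $p_0$ it obeys the speed limit and has bounded acceleration. Use parallel strokes whose spacing in the $x$-direction is
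$$d=(1-\eta)\,2\sqrt2\,(\varepsilon/Q)^{1/4}.$$

These strokes machine every point $(x,y)$ between them. Indeed, on one of them $|x-\bar x|\le d/2$ at the moment when $\bar y=y$. We have $Y(x,g)=\bar y+\theta\cdot(x-\bar x)$, where $|\theta|$ is as small as we please in a small neighborhood of the contact. Shifting the time by an arbitrarily small multiple of $d$ therefore gives $z=0$. At that time $|u|\le\sqrt2\,\varepsilon^{1/4}$, because $u_x$ is close to $Q^{1/4}$.

Thus a parallelogram with sides along $\partial_x$ and $\xi$ is machined by $O(\varepsilon^{-1/4})$ slightly extended strokes. Their total duration is its coordinate area divided by $(1-\eta)vd$, plus $o(\varepsilon^{-1/4})$.

Traverse the strokes in alternating directions and join them into one motion, keeping $a,b,c$ fixed. For large $A$, braking and restarting costs $O(1/A)$ per stroke, and the sidestep costs $O(\varepsilon^{1/8})$. The total extra time is $o(\varepsilon^{-1/4})$.

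A compact set $K$ near $p_0$ can be covered by finitely many such parallelograms with total area arbitrarily close to $\operatorname{area}K$. So $K$ is machined in time
$$\Bigl((1+O(\eta))\frac{Q^{1/4}}{2\sqrt2\,v}\operatorname{area}K+o(1)\Bigr)\varepsilon^{-1/4}.$$

Since $\rho$ is bounded and upper semicontinuous, there is a continuous $\rho'>\rho$ with $\int_\Phi\rho'\le\int_\Phi\rho+\eta$. At each point choose a regular position with $Q^{1/4}/v<\rho'$, and a neighborhood in which this inequality and the preceding estimate hold. Partition $\Phi$ into finitely many compact pieces, overlapping in null sets, each lying in such a neighborhood. Adding their times and letting $\eta\to0$ proves the second claim.

For a fixed large $A$ the same program has time $O(\varepsilon^{-1/4})$. Slowing it down by a constant factor gives the first claim. ∎

### Rocking strokes

**Proposition 11.** *Assume* (∗). *For small $\varepsilon$ and all $A\ge1$,*
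$$T(\varepsilon,A)\le C\max\{(A\varepsilon)^{-1/3},\ \varepsilon^{-1/6}\}.$$

*Proof.* By compactness, it suffices to machine a fixed neighborhood of a regular contact point. Let $L$ be a large constant, and put
$$w^3=\min\{A\varepsilon,\sqrt\varepsilon\}/L,\qquad \mu(t)=w\sin(Lt/\sqrt\varepsilon).$$
For $t$ in a small fixed interval around $0$, consider the stroke
$$\bar x=\mathrm{const},\quad \bar y=t,\quad a=0,\quad b=-4\mu^3,\quad c=3\mu^4 .$$
Its positions are free, because
$$h=(u-\mu)^2(u^2+2\mu u+3\mu^2)+z^2\ge0 .$$
Since $Lw^3\le\sqrt\varepsilon$, its speed is bounded by a constant independent of $L$. Its acceleration is $O(1+L^2w^3/\varepsilon)=O(LA)$.

Let $(x,y)$ be near $p_0$, with $|x-\bar x|\le c_0w$ for a small constant $c_0$. Then $|u(x,g(t))|\le w$ for all $t$. Since $Y(x,g(t))=t+O(w)$, the function $z$ vanishes at some time. By the speed bound, $z^2\le\varepsilon$ on a time interval of length $c_1\sqrt\varepsilon$, where $c_1>0$ does not depend on $L$.

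Choose $L\ge2\pi/c_1$. Then $\mu$ runs through a full period in this interval, so $u=\mu$ at some time in it. At that time $h=z^2\le\varepsilon$.

Hence $O(1/w)$ strokes suffice. A fixed slow reparametrization, starting and ending at rest, turns each of them into an admissible motion of bounded duration. ∎

## 6. Minimal machining time: conclusion

The bounds of Sections 4 and 5 match, and give our second main result.

**Theorem 12 (minimal machining time).** *Assume* (∗) *and* (∗∗).

1. *For small $\varepsilon$, uniformly in $A\in[1,\infty]$,*
$$T(\varepsilon,A)\asymp\min\Bigl\{\varepsilon^{-1/4},\ \max\{(A\varepsilon)^{-1/3},\varepsilon^{-1/6}\}\Bigr\}.$$
2. *If $\varepsilon\to0$, $A\to\infty$, and $A\varepsilon^{1/4}\to0$, then*
$$\varepsilon^{1/4}\,T(\varepsilon,A)\longrightarrow\frac1{2\sqrt2}\int_\Phi\rho\;d\,\mathrm{area}\ \in(0,\infty).$$

*Proof.* The upper bounds are Propositions 10 and 11. For the lower bound in the first part, take a compact set $K$ of good points with positive area, and put
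$$w=\max\bigl\{\varepsilon^{1/4},\ \min\{(A\varepsilon)^{1/3},\varepsilon^{1/6}\}\bigr\}.$$
If $w\ge(A\varepsilon)^{1/3}$, then $\sqrt\varepsilon\,(A/w)^{1/2}\le w$. If $w\ge\varepsilon^{1/6}$, then $\sqrt\varepsilon\,w^{-2}\le w$. In either case $\sqrt\varepsilon\,\Lambda(w)\le w$, so (14) gives $T\ge1/(Cw)$.

For the second part, (15) shows that the lower limit is at least $\int_K\rho\,/(2\sqrt2+\eta)$. Let $\eta\to0$, and let $K$ exhaust the good points, which have full measure by (∗∗). The integral is finite by (∗), and it is positive because $\rho>0$ at good points. ∎

**Remark 13.** Hyperosculation cannot be dispensed with. Suppose that some interior point of $\Phi$ has no degenerate contact. Then neither does a compact neighborhood $K$ of it. Only the second case in the proof of Proposition 9 occurs, and it gives $T(\varepsilon,\infty)\ge\varepsilon^{-1/2}/C$.

Condition (∗∗) cannot simply be dropped either. An exact envelope of the tool may be machined in bounded time.

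## 7. Examples and applications in CNC machining

It remains to show that regular positions are widely available. We construct tools for given surfaces, and then check regularity for cones.

### A tool for a given surface

**Proposition 14.** *If $\Phi$ has no umbilics, then there is a tool satisfying* (∗). *If $\Phi$ has negative Gaussian curvature, one can take*
$$\{X_1^2+X_2^2+X_3^4\le1\} \tag{16}$$
*scaled by any sufficiently small factor. If moreover $\Phi$ is a disk, this tool has a smooth field of regular positions near $\Phi$.*

*Proof.* Cover $\Phi$ by finitely many compact sets $K_j$, on each of which a constant $\kappa_j$ lies strictly between the principal curvatures. Take a strictly convex tool $B_0$ with distinct parallels $\Pi_j$, off the axis, at which the meridian curvature has a zero of order exactly two. For negative curvature, a single constant $\kappa=0$ suffices, and we use (16) with its equator.

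Place $B_0$ above the plane $z=0$, touching it at the origin in a point of $\Pi_j$, with meridian plane $y=0$. Locally its boundary is the graph of a function $f_0(x,y)$ which is even in $y$, with
$$f_{0,yy}>0,\qquad f_0(x,0)=Q_0x^4+O(x^5),\qquad Q_0>0.$$
Modify the meridian near this point by adding $\delta\kappa_jx^2/2$ times a fixed cutoff. Do this for each $j$, and then scale the tool by $\delta$.

To study the contact at $p\in K_j$, magnify space by $1/\delta$. Put $p$ at the origin, with $\mathbf n$ vertical and the $x$-axis in the tangent direction of angle $\psi$. The surface becomes a graph depending smoothly on $(\delta,\psi,p)$. It is flat for $\delta=0$, and on $y=0$ its height is $\delta k(\psi)x^2/2+O(\delta^2)$, where $k$ is the normal curvature.

Vary the position of the tool by the three translations and the rotation about the $y$-axis. The difference of the heights of tool and surface is a positive multiple of the gap, so we may use it in (1). At $\delta=0$, its derivatives with respect to the four parameters are, up to sign,
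$$f_{0,x},\qquad f_{0,y},\qquad 1,\qquad x+f_0f_{0,x}.$$
On $y=0$ they equal $4Q_0x^3$, $0$, $1$, and $x$, up to $O(x^4)$. Only the second has a nonzero $y$-derivative at the origin.

Hence the four equations $\varphi=\varphi_x=\varphi_{xxx}=Y=0$ at $x=0$ determine the four parameters smoothly, and these are $O(\delta)$. None of the four derivatives contains an $x^2$ term. So the remaining equation has the form
$$\varphi_{xx}=\delta\bigl(\kappa_j-k(\psi)+O(\delta)\bigr)=0,$$
with a smooth remainder. The function $\kappa_j-k(\psi)$ has simple zeros. For small $\delta>0$, each of them gives a solution of (1) with nonzero Jacobian. The rotation of the coordinates with $\psi$ changes $\partial_\psi h$ only by an element of $I$, so it does not affect (2).

We have $\varphi_{xxxx}\to24Q_0>0$ as $\delta\to0$. So the gap is positive in a fixed punctured neighborhood of the origin. There is no contact elsewhere, because the magnified $W$ converges to a half-space which touches $B_0$ only at the origin. Thus the position is regular. All estimates are uniform on $K_j$.

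Finally, near a negatively curved disk a zero of $k(\psi)$ can be chosen smoothly. This gives the smooth field. ∎

Combining Proposition 14 with Theorem 5 and Remark 6, we obtain a statement with no general position assumption.

**Corollary 15.** *Let $\Phi$ be any disk of negative Gaussian curvature, and fix a sufficiently small copy of the tool* (16). *For every small $\varepsilon$, this tool machines $\Phi$ to tolerance $\varepsilon$ in $O(\varepsilon^{-1/4})$ gouge-free passes, leaving a surface of class $C^2$.*

Proposition 3 and the stability of (∗) also show the following. Every surface without umbilics has a tool for which Theorem 12 applies to almost all of its small polynomial perturbations.

### Conical tools

**Example 16.** Let the tool boundary contain a piece of a rotational cone. Use as coordinates the distance $s$ from the vertex and the angle $\vartheta$ around the axis. The normal velocities of the cone under infinitesimal motions form the five-dimensional space spanned by
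$$1,\quad\cos\vartheta,\quad\sin\vartheta,\quad s\cos\vartheta,\quad s\sin\vartheta .$$
Let $S$ lie at distance $(s-s_0-\vartheta^2)^2+\vartheta^4$ from the cone near $(s_0,0)$, and let $W$ avoid the tool elsewhere.

The normal velocities that vanish at $(s_0,0)$ together with their differentials are spanned by $1-\cos\vartheta$ and $(s-s_0)\sin\vartheta$. On the curve $s-s_0=\vartheta^2$ these equal $\vartheta^2/2$ and $\vartheta^3$, up to $O(\vartheta^4)$. No nonzero combination of them is $O(\vartheta^4)$, so (2) holds and the position is regular.

Thus for every opening angle there is a nonempty open set of patches that can be flank milled by the cone without scallops. Almost all small polynomial perturbations of these patches also satisfy Theorem 12.

## 8. Conclusion and future research

Hyperosculating positions govern both the quality and the duration of five-axis finishing. Along a smooth field of regular positions, the passes can be joined with continuous curvature. For bounded acceleration, this costs at most a constant factor in time compared with the best of all motions. For very large acceleration, steady passes cease to be optimal.

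These results are asymptotic and kinematic. They assume a smooth tool and ignore cutting forces and vibration, which would matter for rocking strokes in particular. Tools with sharp edges and surfaces with umbilics need further study.

The sharp price of smoothness also remains open. At tolerance $\varepsilon$, the strips of Theorem 5 have width up to $2(\varepsilon/Q)^{1/4}$. The scalloped strips of Proposition 10 have width $2\sqrt2\,(\varepsilon/Q)^{1/4}$. To have the optimal width and direction everywhere, smooth strips would have to merge and split.

**Problem 17.** Suppose that the minimum defining $\rho$ is attained on a smooth field of positions. In the range $1\ll A\ll\varepsilon^{-1/4}$, is the minimal scallop-free machining time asymptotic to $\sqrt2\,T(\varepsilon,A)$?
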